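# Pieri operators and product formulas for Shiraishi's quasi-eigenfunctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2005 Shiraishi introduced a family of $n$-variable series $F(\alpha)$, defined through integral transformations arising from the eight-vertex model. He conjectured that $F(\alpha)$ has a second covariance property and is of product type at certain values of $\alpha$. We characterize $F(\alpha)$ by two difference equations. For every $n$, this gives its existence and the second covariance property. It also evaluates $F(\alpha)$ at all the predicted values, as a product, a Pfaffian times a product, or a finite sum of products.

## 1. Introduction

### 1.1. Summary

Let $q,t$ be independent parameters. Put $p=q/t$ and $(z)_\infty=(z;q)_\infty$. Let $\mathcal F_n$ be the ring of formal power series in $x_2/x_1,\dots,x_n/x_{n-1}$.

Starting from a conjectural integral formula for the vertex operators of the eight-vertex model [S0], Shiraishi [S1, S2] introduced integral transformations $I(\alpha)$ of $\mathcal F_n$. He defined the *quasi-eigenfunction* $F(\alpha)$ by
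$$I(\alpha/p)F(\alpha)=F(\alpha/p),\qquad F(t^{1/2})=\prod_{i<j}h_{t^{1/2}}(x_j/x_i),\qquad h_c(z):=(1-z)\frac{(qz/c)_\infty}{(cz)_\infty}.\tag{1.1}$$
These conditions determine $F$ at the points $\alpha_k=t^{1/2}p^{-k}$, $k\ge0$. Other values are to be reached by continuing the coefficients in $\alpha$.

For $n=2$, Shiraishi expressed $F(\alpha)$ by a ${}_2\phi_1$ series. For general $n$, he checked the existence of the continuation in low degrees. He conjectured a second covariance property [S2, Conjecture 6.2], and product-type formulas at
$$\alpha=-t^{1/2},\qquad t,\qquad \pm q^{1/2}t^{1/2},\qquad \pm q^\ell t^{1/2}\quad(\ell\ge1)$$
[S2, Section 7]. To our knowledge, these questions have remained open for $n\geq3$.

**Theorem 1.1.** *For every $n$ there is a unique $F(\alpha)\in\mathcal F_n$, with coefficients rational in $\alpha$, that satisfies (1.1). Its coefficients have no finite poles outside $\alpha=q,q^2,\dots$, and*
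$$I(q/\alpha)F(\alpha)=F(\alpha/p).\tag{1.2}$$
*Let $c$ be either square root of $t$, and let $b$ be either square root of $p$. Then:*

*(a)* $\displaystyle F(c)=\prod_{i<j}h_c(x_j/x_i)$.

*(b)* $\displaystyle F(t)=\prod_{i<j,\ j-i\ \mathrm{even}}h_t(x_j/x_i)$.

*(c) With $\omega(z)=\dfrac{1-z^2}{(1-bz)(1-z/b)}$, we have*
$$F(q/b)=\operatorname{Pf}\big(\omega(x_j/x_i)\big)_{i,j=1}^n\cdot\prod_{i<j}\frac{(bx_j/x_i)_\infty}{(qb^{-1}x_j/x_i)_\infty}.$$
*For odd $n$, the matrix is bordered by a first row $(0,1,\dots,1)$ and the corresponding column.*

*(d) For $\ell\ge1$, $F(q^\ell c)$ is the sum of the $2^{\ell n}$ infinite products displayed in (5.2).*

Note that $q/b=\pm q^{1/2}t^{1/2}$. We also obtain finite formulas at $\alpha=q^\ell t$ and $\alpha=\pm q^{\ell+1/2}t^{1/2}$, which are not in the list above.

Our formulas are derived directly from (1.1). We compare them with the kernels of [S0] in Remark 5.3. We have not matched them term by term with the general expressions of [S2, Section 7]; in particular, the sum in (d) may be arranged differently there.

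### 1.2. Outline of the paper

• In Section 2, we recall $I(\alpha)$ and the Macdonald operators on $\mathcal F_n$, and show that they all commute. This is [S1, Conjecture 1.2] and [S2, Conjectures 2.4, 5.3]. We regard this step as preparatory. It rests on Macdonald's kernel identity, and analogous commuting integral operators are known [GLO, RR]. The common eigenfunctions were studied in detail by Noumi and Shiraishi [NS].

• In Section 3, we attach a *Pieri operator* $X[r]$ to each Laurent polynomial $r(y)$. These are combinations of standard generators of the elliptic Hall algebra in its Macdonald representation; see [SV, DFK]. Commuting $X[r]$ past $I(\alpha)$ exchanges one linear factor of $r$ for another. The main result of the section is a uniqueness statement, Proposition 3.4.

• In Section 4, we show that $F(\alpha)$ is the unique normalized solution of
$$(D^+-D^-)F=0,\qquad X[r_\alpha]F=0,\qquad r_\alpha=y^{-2}(1-y)(1-\alpha y)(1-pqy^2).$$
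Here $D^\pm$ are the Macdonald operators with shifts $q^{\pm1}$. The first equation is analogous to the self-duality condition in the vanishing integrals of Rains and Vazirani [RV]. The second has order two. Proposition 4.4 reduces its verification to first-order identities, at the cost of adding one variable.

• In Section 5 and Appendix B, we prove these first-order identities for the expressions in Theorem 1.1. In each case, the coefficients of the upward and downward shifts are the residues of a single rational function. The same device is used to check the commutator relation for difference-operator representations of quantum affine algebras; see [FT, Appendix C].

## 2. Macdonald operators and integral transformations

### 2.1. Notation

Put $\Bbbk=\mathbb Q(q^{1/2},t^{1/2})$. Coefficients lie in a field containing $\Bbbk$ and the parameters in use. We write $(a)_m=(a;q)_m$ for $m\in\mathbb Z$, and $\mathsf m=x_1+\dots+x_n$. The operator $T_i$ replaces $x_i$ by $qx_i$.

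Let $\mathcal M_n=\sum_{\mu\in\mathbb Z^n}x^\mu\mathcal F_n$. A rational function whose denominator is a product of binomials $x_i-ax_j$ is identified with its expansion in $\mathcal M_n$. All operators act on series term by term. An operator is *triangular* if it maps $x^\mu$ into $x^\mu\mathcal F_n$ for every $\mu$. If $f$ contains no positive powers of $x_1$, then $f|_{x_1=\infty}$ denotes its coefficient of $x_1^0$.

We will use partial fractions in the following form.

**Lemma 2.1.** *Let $\Phi(z)$ be a rational function, finite at $0$ and $\infty$, with simple poles $z_a$. Define the* weights *$c_a$ by*
$$\Phi(z)=\Phi(\infty)+\sum_a \frac{c_a}{1-z/z_a}.$$
*Then $\sum_a c_a=\Phi(0)-\Phi(\infty)$. The coefficient of $z^{-1}$ in the expansion of $\Phi$ at $\infty$ is $-\sum_a c_az_a$.*

### 2.2. Difference operators

Fix nonzero parameters $s_1,\dots,s_n$. For $e\in\{0,\pm1\}$ put $\theta_e(z)=(1-p^ez)/(1-q^ez)$, and define
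$$D_k^\pm=\sum_{i=1}^n s_i^{\mp1}x_i^k\prod_{j<i}\theta_{\pm1}(x_i/x_j)\prod_{j>i}\theta_{\mp1}(x_j/x_i)\,T_i^{\pm1},\tag{2.1}$$
$$M(u)=\sum_{\varepsilon\in\{0,1\}^n}\prod_i(-u/s_i)^{\varepsilon_i}\prod_{i<j}\theta_{\varepsilon_j-\varepsilon_i}(x_j/x_i)\prod_iT_i^{\varepsilon_i}.\tag{2.2}$$
We write $D^\pm=D_0^\pm$ and $K=D^+-D^-$. The operator $D^-$ is the operator $D$ of [S2], and $-D^+$ is the coefficient of $u$ in $M(u)$.

For a power series $\gamma(z)$ with constant term $1$, put $\gamma^\pm(z)=\theta_{\pm1}(z)\gamma(q^{\pm1}z)/\gamma(z)$. If $G=\prod_{i<j}\gamma_{ij}(x_j/x_i)$, then
$$G^{-1}D_k^\pm G=\sum_i s_i^{\mp1}x_i^k\prod_{j<i}\gamma_{ji}^\pm(x_i/x_j)\prod_{j>i}\gamma_{ij}^\mp(x_j/x_i)\,T_i^{\pm1}.\tag{2.3}$$

### 2.3. Eigenfunctions

In this subsection, the ratios $s_i/s_1$ for $i>1$ are indeterminates. For $\mu\in\mathbb Z^n$ put $y_i=q^{\mu_i}/s_i$.

The operator $D^-$ is triangular, with pairwise distinct diagonal entries $\sum_i y_i^{-1}$. Hence it has a unique eigenfunction $f_\mu\in x^\mu\mathcal F_n$ with leading coefficient $1$. Every element of $\mathcal M_n$ is uniquely a series in the $f_\mu$.

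For $a\neq0$ put
$$\sigma_a(y)=y^{-1}(1-ay)(1-qy/a)=qy+y^{-1}-a-q/a.$$

**Proposition 2.2.** *(a) We have $M(u)f_\mu=\prod_i(1-uy_i)\,f_\mu$. In particular, $D^\pm f_\mu=\big(\sum_iy_i^{\pm1}\big)f_\mu$.*

*(b) With $\mathbf e_i$ the standard basis of $\mathbb Z^n$, we have*
$$\mathsf m f_\mu=\sum_iC_i\,f_{\mu+\mathbf e_i},\qquad C_i=\prod_{j<i}\frac{\sigma_p(y_i/y_j)}{\sigma_1(y_i/y_j)}.$$

*(c) The coefficient of $x_1^{\mu_1}$ in $f_\mu$ is the eigenfunction $f_{(\mu_2,\dots,\mu_n)}$ in the variables $x_2,\dots,x_n$, with parameters $s_2,\dots,s_n$.*

*Proof.* Up to terms that lower the degree in $x_1$, the operator $D^\pm$ is the sum of $(T_1/s_1)^{\pm1}$ and the corresponding operator in $x_2,\dots,x_n$. This proves (c).

Parts (a) and (b) are coefficientwise identities between rational functions of $s$. It suffices to check them on the Zariski dense set $s_i=q^{-\lambda_i}p^{i-n}$, where $\lambda$ runs over the partitions for which $\lambda+\mu$ is a partition with distinct parts. The diagonal entries of $D^-$ remain distinct at these points.

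Let $V=\prod_{i<j}(1-x_j/x_i)$. For such $s$,
$$x^\lambda V^{-1}M(u)Vx^{-\lambda}=\sum_{S\subset\{1,\dots,n\}}(-u)^{|S|}p^{\binom{|S|}2}\prod_{i\in S,\,j\notin S}\frac{px_i-x_j}{x_i-x_j}\prod_{i\in S}T_i.$$
This is Macdonald's operator with parameters $(q,p)$. Similarly, $x^\lambda V^{-1}D^-Vx^{-\lambda}$ is his first operator with parameters $(q^{-1},p^{-1})$.

Macdonald polynomials are invariant under inverting both parameters [M, VI (4.14)]. Thus $f_\mu=Vx^{-\lambda}P_{\lambda+\mu}(x;q,p)$, and $y_i=q^{\lambda_i+\mu_i}p^{n-i}$. Now (a) is the eigenvalue equation [M, VI (4.15)], and (b) is the Pieri rule [M, VI (6.24)] for the first elementary symmetric function. ∎

### 2.4. The transformations $I(\alpha)$

Put
$$\Gamma(w)=\frac{(tw)_\infty}{(w)_\infty},\qquad \psi(a;w)=\sum_{m\in\mathbb Z}\frac{(a)_m}{(ap)_m}w^m,\qquad H=\prod_{i<j}h_t(x_j/x_i).$$
For $f\in\mathcal M_n$ define
$$I(\alpha)f=H\cdot\operatorname{CT}_\xi\Big[\prod_i\psi(\alpha/s_i;x_i/\xi_i)\prod_{i<k}\Gamma(x_k/\xi_i)\,\Gamma(p\xi_k/x_i)\cdot f(\xi)\Big],\tag{2.4}$$
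where $\operatorname{CT}_\xi$ is the constant term in $\xi_1,\dots,\xi_n$.

On $\mathcal F_n$, this is Shiraishi's contour integral. To see this, expand its theta quotients by Ramanujan's ${}_1\psi_1$ sum, as in [S1, Sections 2.1, 3.1], and rescale the integration variables by $p^{1/2}$.

The operator $I(\alpha)$ is triangular, with diagonal entries
$$\Lambda_\mu(\alpha)=\prod_i\frac{(\alpha/s_i)_{\mu_i}}{(\alpha p/s_i)_{\mu_i}}.$$
Each matrix coefficient is a finite sum. It is a rational function of the $\alpha/s_i$, regular unless some $\alpha/s_i\in q^{\mathbb Z_{>0}}$ or some $\alpha p/s_i\in q^{\mathbb Z_{\le0}}$.

**Theorem 2.3.** *The operators $I(\alpha)$, $I(\beta)$, $M(u)$ and $D^\pm$ commute whenever they are defined. For generic $s$, we have $I(\alpha)f_\mu=\Lambda_\mu(\alpha)f_\mu$.*

The proof is given in Appendix A.

## 3. Pieri operators

### 3.1. Definition and shift relations

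Define $X[r]$, linearly in $r$, by $X[1]=\mathsf m$ and
$$X[y^{\pm(k+1)}]=\frac{[D^\pm,X[y^{\pm k}]]}{q^{\pm1}-1}\qquad(k\ge0).$$
In particular, $X[y^{\pm1}]=D_1^\pm$. The matrix coefficients of $X[r]$ are Laurent polynomials in $s$, so $X[r]$ is defined for all $s$. For generic $s$, Proposition 2.2 gives
$$X[r]f_\mu=\sum_iC_i\,r(y_i)\,f_{\mu+\mathbf e_i}.\tag{3.1}$$

**Proposition 3.1.** *For every Laurent polynomial $r$, we have*
$$[K,X[r]]=(1-q^{-1})\,X[(qy+y^{-1})r],\tag{3.2}$$
$$I(\beta)\,X[(1-\beta py)r]=X[(1-\beta y)r]\,I(\beta),\tag{3.3}$$
$$M(u)\,X[(1-uy)r]=X[(1-quy)r]\,M(u).\tag{3.4}$$

*Proof.* It suffices to treat generic $s$ and apply both sides to $f_\mu$. Passing from $\mu$ to $\mu+\mathbf e_i$ replaces $y_i$ by $qy_i$. This has the following effects:

- It adds $(1-q^{-1})(qy_i+y_i^{-1})$ to the eigenvalue of $K$.
- It multiplies $\Lambda_\mu(\beta)$ by $(1-\beta y_i)/(1-\beta py_i)$.
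- It multiplies the eigenvalue of $M(u)$ by $(1-quy_i)/(1-uy_i)$.

The three identities now follow from (3.1). ∎

### 3.2. Removing a variable

A prime will denote the corresponding operator in the variables $x_2,\dots,x_n$.

**Lemma 3.2.** *Let $s_1=1$.*

*(a) If $f=x_1^k\varphi+(\text{lower powers of }x_1)$, then $X[r]f=r(q^k)\,x_1^{k+1}\varphi+(\text{lower powers of }x_1)$.*

*(b) If $f\in\mathcal F_n$, then $X[\sigma_1r]f$ contains no positive powers of $x_1$, and*
$$(X[\sigma_1r]f)|_{x_1=\infty}=X'[\sigma_pr]\,(f|_{x_1=\infty}).$$

*Proof.* We may assume that $s_2,\dots,s_n$ are indeterminates and that $f=f_\mu$. Here $\mu_1\le k$ in (a), and $\mu_1\le0$ in (b). Part (a) follows from (3.1), Proposition 2.2(c) and $C_1=1$.

For (b), consider (3.1) with $\sigma_1r$ in place of $r$.

The term $i=1$ can contain a nonnegative power of $x_1$ only if $\mu_1\in\{0,-1\}$. In those cases it vanishes, because $\sigma_1(1)=\sigma_1(q^{-1})=0$.

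A term with $i>1$ contributes only if $\mu_1=0$. Then $y_1=1$, so $C_i\,\sigma_1(y_i)=C_i'\,\sigma_p(y_i)$. Proposition 2.2(c) completes the proof. ∎

### 3.3. Uniqueness

From here until the end of Section 5, we take $s_1=\dots=s_n=1$.

**Definition 3.3.** Put $\mathcal S_n(r)=\{f\in\mathcal F_n: Kf=0,\ X[r]f=0\}$. We call $r$ *admissible* if $r(q^{-k})\ne0$ for all $k\ge1$.

By (3.2),
$$\mathcal S_n(r)\subset\mathcal S_n(\sigma_ar)\qquad\text{for all }a\neq 0.\tag{3.5}$$

**Proposition 3.4.** *Let $f\in\mathcal S_n(r)$.*

*(a) We have $f|_{x_1=\infty}\in\mathcal S_{n-1}(\sigma_pr)$.*

*(b) If $r$ is admissible, then $f$ is determined by its constant term.*

*(c) Suppose that a $\Bbbk$-subalgebra $R$ of the coefficient field contains the constant term of $f$, the coefficients of $r$, and $r(q^{-k})^{-1}$ for all $k\ge1$. Then all coefficients of $f$ lie in $R$.*

*Proof.* We have $(Kf)|_{x_1=\infty}=K'(f|_{x_1=\infty})$. So (a) follows from (3.5) with $a=1$ and Lemma 3.2(b).

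We prove (b) and (c) by induction on $n$, the case $n=1$ being trivial. Write $f=\sum_{k\ge0}x_1^{-k}\varphi_k$.

Since $\sigma_p(q^{-k})\in\Bbbk^\times$, the hypotheses on $r$ also hold for $\sigma_pr$. By (a), the induction hypothesis therefore applies to $\varphi_0$.

For $k\ge1$, take the coefficient of $x_1^{1-k}$ in $X[r]f=0$. Lemma 3.2(a) gives
$$r(q^{-k})\,\varphi_k=-[x_1^{1-k}]\;X[r]\Big(\sum_{j<k}x_1^{-j}\varphi_j\Big).$$
This recursion determines $\varphi_k$, and it preserves the property of having coefficients in $R$. ∎

## 4. The quasi-eigenfunction

Recall that $r_\alpha=y^{-2}(1-y)(1-\alpha y)(1-pqy^2)$. It is admissible exactly when $\alpha\notin q^{\mathbb Z_{>0}}$.

### 4.1. The initial condition

**Proposition 4.1.** *If $c^2=t$, then $G=\prod_{i<j}h_c(x_j/x_i)$ lies in $\mathcal S_n(r_c)$.*

*Proof.* Since $q/c=pc$, we have
$$h_c^+(w)=\phi(w):=\frac{(1-pw)(1-cw)}{(1-w)(1-pcw)},\qquad h_c^-(w)=\phi(1/w)=\phi\big(w/(pc)\big).$$
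By (2.3), $D_k^\pm G=G\sum_ix_i^kc_i^\pm$, where
$$c_i^+=\prod_{j\ne i}\phi(x_i/x_j),\qquad c_i^-=\prod_{j\ne i}\phi\big(x_i/(pcx_j)\big).$$

Consider $\Phi(z)=\prod_j\phi(z/x_j)$, and put $\kappa=(1-p)(1-c)/(1-pc)$. The weight of $\Phi$ at $z=x_i$ is $\kappa c_i^+$, and its weight at $z=x_i/(pc)$ is $-\kappa c_i^-$. Moreover, $\Phi(0)=1$ and
$$\Phi(z)=1+\frac{(1-p)(1-c)}{pc}\,\frac{\mathsf m}{z}+O(z^{-2})\qquad(z\to\infty).$$
Lemma 2.1 gives $KG=0$ and $(D_1^--pcD_1^+)G=(1-pc)\,\mathsf mG$.

The last identity says that $X[\rho]G=0$ for $\rho=y^{-1}(1-y)(1+pcy)$. Since $\sigma_c\rho=r_c$, the claim follows from (3.5). ∎

### 4.2. Existence and covariance

**Theorem 4.2.** *Over $\Bbbk(\alpha)$, there is a unique $F_n(\alpha)\in\mathcal S_n(r_\alpha)$ with constant term $1$. It has the following properties.*

*(a) Its coefficients lie in $R=\Bbbk[\alpha,(1-\alpha q^{-k})^{-1}:k\ge1]$. At any value $\alpha\notin q^{\mathbb Z_{>0}}$, it specializes to the unique element of $\mathcal S_n(r_\alpha)$ with constant term $1$.*

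*(b) It is the unique solution of (1.1) with coefficients rational in $\alpha$.*

*(c) It satisfies (1.2), and*
$$M(\alpha)F_n(\alpha)=(1-\alpha)^nF_n(q\alpha).\tag{4.1}$$

*(d) We have $F_n(\alpha)|_{x_1=\infty}=F_{n-1}(\alpha)$.*

*Proof.* The operator $I(\beta)$ commutes with $K$ and preserves constant terms. So (3.3), with $\beta=\alpha/p$ and $r=r_0$, gives
$$I(\alpha/p)\,\mathcal S_n(r_\alpha)\subset\mathcal S_n(r_{\alpha/p}).\tag{4.2}$$
The operators $I(\alpha_k)$, $k\geq1$, are all defined. Starting from Proposition 4.1, we obtain an element of $\mathcal S_n(r_{\alpha_k})$ with constant term $1$ for every $k\ge0$.

The conditions on $F_n(\alpha)$ form a system of linear equations over $\Bbbk[\alpha]$. Each equation involves only finitely many of the unknown coefficients. If the system had no solution over $\Bbbk(\alpha)$, some finite linear combination of its equations would read $0=1$. That combination could be specialized at all but finitely many $\alpha_k$, which is a contradiction. Hence $F_n(\alpha)$ exists. Its uniqueness and part (a) follow from Proposition 3.4(b, c).

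By (4.2) and uniqueness, $I(\alpha/p)F_n(\alpha)=F_n(\alpha/p)$. The initial condition follows from (a) and Proposition 4.1. Any rational solution of (1.1) agrees with $F_n$ at all the $\alpha_k$, and hence identically. This proves (b).

To prove (1.2), apply (3.3) with $\beta=q/\alpha$ and $r=y^{-1}(1-\alpha y/p)\,r_\alpha$. We have
$$(1-\beta py)\,r=\sigma_{\alpha/p}\,r_\alpha,\qquad (1-\beta y)\,r=\sigma_\alpha\,r_{\alpha/p}.$$
By (3.5), both $I(q/\alpha)F_n(\alpha)$ and $F_n(\alpha/p)$ lie in $\mathcal S_n(\sigma_\alpha r_{\alpha/p})$. They have constant term $1$, and $\sigma_\alpha r_{\alpha/p}$ is admissible over $\Bbbk(\alpha)$. So they are equal.

Similarly, (3.4) shows that $M(\alpha)F_n(\alpha)\in\mathcal S_n(r_{q\alpha})$. Its constant term is $(1-\alpha)^n$, which proves (4.1).

Finally, both sides of (d) lie in $\mathcal S_{n-1}(\sigma_pr_\alpha)$ and have constant term $1$. ∎

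**Corollary 4.3.** *Theorem 1.1(a) holds.*

*Proof.* Proposition 4.1 applies to both square roots of $t$. Now use Theorem 4.2(a). ∎

### 4.3. Adding a variable

The operator $X[r_\alpha]$ involves double shifts. The next criterion lets us avoid them. Put
$$w_\alpha=-1+\frac{t-q}{(1-q)(\alpha-q)}\,(y^{-1}-\alpha py),$$
so that $X[w_\alpha]$ is a linear combination of $\mathsf m$ and $D_1^\pm$.

**Proposition 4.4.** *Let $\alpha\notin q^{\mathbb Z_{>0}}$. Let*
$$f=f^{(0)}+x_0^{-1}f^{(1)}+\cdots\in\mathcal F_{n+1}$$
*be a series in $x_0,x_1,\dots,x_n$ with constant term $1$. If $Kf=0$ and $f^{(1)}=X[w_\alpha]f^{(0)}$, then $f^{(0)}=F_n(\alpha)$.*

*Proof.* We have $\theta_{\pm1}(z)=1+(q^{\pm1}-p^{\pm1})z+\cdots$. Take the coefficients of $x_0^0$ and $x_0^{-1}$ in $Kf=0$, using (2.1). With all operators now acting in $x_1,\dots,x_n$, we obtain $Kf^{(0)}=0$ and
$$(K+q^{-1}-q)f^{(1)}+X\big[(q-p)(y-1)+(q^{-1}-p^{-1})(1-y^{-1})\big]f^{(0)}=0.$$
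The Laurent polynomial in brackets equals $\frac{t-1}{qy}(1-y)(1-pqy)$. By (3.2),
$$(K+q^{-1}-q)\,X[w_\alpha]f^{(0)}=(1-q^{-1})\,X[\sigma_1w_\alpha]f^{(0)}.$$
Hence $f^{(0)}$ is annihilated by the Pieri operator of
$$\frac{1-y}{y}\Big((1-q)(1-qy)\,w_\alpha+(1-t)(1-pqy)\Big)=\frac{t-q}{\alpha-q}\;r_\alpha.$$
The last equality is checked by expanding and using $pt=q$. Theorem 4.2(a) completes the proof. ∎

## 5. Product and Pfaffian formulas

### 5.1. The value $\alpha=t$

*Proof of Theorem 1.1(b).* Let $G_n$ be the right-hand side. For $\gamma=h_t$ and $\gamma=1$, the series $\gamma^\pm$ are
$$h_t^\pm(w)=\frac{1-t^{\pm1}w}{1-w}\qquad\text{and}\qquad\theta_{\pm1}(w),$$
respectively. They satisfy
$$h_t^\mp(1/w)=t^{\mp1}h_t^\pm(w),\qquad \theta_{\mp1}(1/w)=t^{\pm1}\theta_{\pm1}(w).\tag{5.1}$$

Let $A=\{i:n-i\text{ is even}\}$, and let $B$ be its complement. Put $\delta_i=0$ for $i\in A$ and $\delta_i=1$ for $i\in B$. By (2.3) and (5.1), $D_k^\pm G_n=G_n\sum_ix_i^kc_i^\pm$, where
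$$c_i^\pm=t^{\pm\delta_i}\prod_{j\ne i,\ j-i\text{ even}}h_t^\pm(x_i/x_j)\prod_{j-i\text{ odd}}\theta_{\pm1}(x_i/x_j).$$

Consider
$$\Phi(z)=\prod_{j\in A}h_t^+(z/x_j)\prod_{j\in B}\theta_1(z/x_j)+t\prod_{j\in B}h_t^+(z/x_j)\prod_{j\in A}\theta_1(z/x_j).$$
We have $h_t^+(w/q)=\theta_{-1}(w)$ and $\theta_1(w/q)=h_t^-(w)$. So the weight of $\Phi$ at $z=x_i$ is $(1-t)c_i^+$, and its weight at $z=x_i/q$ is $-(1-t)c_i^-$.

Put $d=|A|-|B|\in\{0,1\}$. Then $\Phi(0)=1+t=t^d+t^{1-d}=\Phi(\infty)$. Writing $\mathsf m_J=\sum_{j\in J}x_j$, the coefficient of $z^{-1}$ at $\infty$ is
$$\frac{1-t}{q}\Big(t^d(\mathsf m_B-p\,\mathsf m_A)+t^{1-d}(\mathsf m_A-p\,\mathsf m_B)\Big)=\frac{1-t}{q}\Big((1-q)\,\mathsf m_{\rm odd}+(t-p)\,\mathsf m_{\rm even}\Big).$$
Lemma 2.1 now gives, for every $n$,
$$KG_n=0,\qquad (D_1^--qD_1^+)G_n=\big((1-q)\,\mathsf m_{\rm odd}+(t-p)\,\mathsf m_{\rm even}\big)G_n.$$

Since $w_t=-1+(y^{-1}-qy)/(1-q)$, it follows that
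$$X[w_t]G_n=\Big(\frac{t-p}{1-q}-1\Big)\mathsf m_{\rm even}\,G_n.$$
On the other hand, $h_t(z)=1+\big(\frac{t-p}{1-q}-1\big)z+\cdots$. So $X[w_t]G_n$ is the coefficient of $x_0^{-1}$ in $G_{n+1}(x_0,\dots,x_n)$. Proposition 4.4 gives $G_n=F_n(t)$. ∎

### 5.2. The values $\alpha=\pm q^{1/2}t^{1/2}$

Fix $b$ with $b^2=p$, and put $\beta=b+b^{-1}$. Then $\omega(1/z)=-\omega(z)$ and $\omega(z)=1+\beta z+\cdots$.

Write $\operatorname{Pf}(z_1,\dots,z_{2k})$ for the Pfaffian of the matrix $(\omega(z_j/z_i))$. Put
$$P_n=\begin{cases}\operatorname{Pf}(x_1,\dots,x_n),&n\text{ even},\\ \operatorname{Pf}(\infty,x_1,\dots,x_n),&n\text{ odd},\end{cases}\qquad W_n=\prod_{i<j}\frac{(bx_j/x_i)_\infty}{(qb^{-1}x_j/x_i)_\infty}.$$
The series $P_nW_n$ has constant term $1$.

Let $n$ be even. Expanding along the first two rows gives
$$\operatorname{Pf}(z_1,z_2,x_1,\dots,x_n)=\omega(z_2/z_1)P_n+\langle v(z_1),v(z_2)\rangle,\qquad v(z)=\big(\omega(x_j/z)\big)_{j=1}^n.$$
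Here $\langle\ ,\ \rangle$ is an alternating bilinear form that depends only on $x$. Put $\mathbf 1=(1,\dots,1)$ and $Z=\langle\mathbf 1,x\rangle$. We have $v(0)=-\mathbf 1$, and $v(z)=\mathbf 1+\beta x/z+O(z^{-2})$ as $z\to\infty$.

**Proposition 5.1.** *For even $n$, we have $K(P_nW_n)=0$ and*
$$(1+b^{-1})(D_1^--qbD_1^+)(P_nW_n)=\big((1-q)\beta Z+(1-b)(1+q/b)\,\mathsf mP_n\big)W_n.$$

The proof is given in Appendix B.

*Proof of Theorem 1.1(c).* Let $n$ be even, and put $f=P_{n+1}W_{n+1}$ in the variables $x_0,\dots,x_n$. This series is the restriction of $P_{n+2}W_{n+2}$ to infinite first variable. Hence $Kf=0$ by Proposition 5.1.

We have
$$P_{n+1}=P_n+\langle\mathbf 1,v(x_0)\rangle=P_n+\beta Z/x_0+\cdots.$$
Therefore
$$f^{(0)}=P_nW_n,\qquad f^{(1)}=\Big(\beta Z+\frac{q/b-b}{1-q}\,\mathsf mP_n\Big)W_n.$$

For $\alpha=q/b$, we have
$$w_\alpha=-1+\frac{1+b^{-1}}{1-q}\,(y^{-1}-qby).$$
Since $(1-b)(1+q/b)-(1-q)=q/b-b$, Proposition 5.1 says precisely that $f^{(1)}=X[w_\alpha]f^{(0)}$. By Proposition 4.4, $P_nW_n=F_n(q/b)$.

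The case of odd $n$ follows from Theorem 4.2(d). ∎

### 5.3. Finite sums of products

**Theorem 5.2.** *For $\ell\ge1$ and $\alpha\in\{\pm t^{1/2},\,t,\,\pm q^{1/2}t^{1/2}\}$, we have*
$$F(q^\ell\alpha)=(\alpha)_\ell^{-n}\,M(\alpha)M(q\alpha)\cdots M(q^{\ell-1}\alpha)\,F(\alpha),$$
*where $F(\alpha)$ is given by Theorem 1.1(a–c). In particular, for $c^2=t$,*
$$F(q^\ell c)=\sum_{\tau_1,\dots,\tau_n\in\{0,1\}^\ell}\ \prod_i\nu(\tau_i)\prod_{i<j}\gamma_{\tau_j-\tau_i}(x_j/x_i),\tag{5.2}$$
*where, for $\tau\in\{0,1\}^\ell$ and $e\in\{0,\pm1\}^\ell$,*
$$\nu(\tau)=\prod_{k=1}^\ell\frac{(-cq^{k-1})^{\tau(k)}}{1-cq^{k-1}},\qquad 
\gamma_e(z)=h_c\big(q^{e(1)+\dots+e(\ell)}z\big)\prod_{k=1}^\ell\theta_{e(k)}\big(q^{e(1)+\dots+e(k-1)}z\big).$$

*Proof.* Iterate (4.1) and use the commutativity of the operators $M(u)$. None of the values $q^k\alpha$ lies in $q^{\mathbb Z}$, so the resulting identity can be specialized.

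To obtain (5.2), expand each factor by (2.2) and move all shifts to the right. The entry $\tau_i(k)$ is the exponent of $T_i$ in the $k$-th factor. ∎

This completes the proof of Theorem 1.1.

**Remark 5.3.** (a) The nome $p^{1/2}$ and the crossing parameter $q$ of [S0] are our $q$ and $t$, and the relevant value of $\alpha$ is $-q/t$. The three cases considered there are $q=t^{3/2}$, $q=-t^2$ and $q=t^3$. They correspond to $\alpha=-t^{1/2}$, $\alpha=t$ and $\alpha=-q^{1/2}t^{1/2}$. The right-hand sides of Theorem 1.1(a), (b), (c) specialize to the three kernels of [S0, Section 3.1].

(b) We do not address the conjecture of [S0] that the resulting integrals are matrix elements of vertex operators.

## Appendix A. Proof of Theorem 2.3

It suffices to prove that $[I(\alpha),D^-]=0$. Indeed, for generic $s$, this commutation and triangularity give $I(\alpha)f_\mu=\Lambda_\mu(\alpha)f_\mu$. All the operators of the theorem are then diagonal in the same basis. The general case follows by specialization.

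### A.1. Reduction to one-sided kernels

The matrix coefficients of $\alpha^{-1}[I(\alpha),D^-]$ are rational in the $\alpha/s_i$. We may therefore restrict to the Zariski dense set $\alpha/s_i=tq^{N_i}$ with $N_i\in\mathbb Z_{\ge0}$.

By the $q$-binomial theorem, $\psi(tq^N;w)$ is a constant multiple of $w^{-N}\Gamma(w)$. So, up to a constant, the kernel of (2.4) is
$$\prod_i(\xi_i/x_i)^{N_i}\cdot H\,\Pi,\qquad \Pi=\prod_{i\le k}\Gamma(x_k/\xi_i)\prod_{i<k}\Gamma(p\xi_k/x_i).$$
It belongs to the ring $\mathcal M_{2n}$ for the ordered variables $\xi_1,x_1,\xi_2,\dots,\xi_n,x_n$. Identities between rational functions can be expanded consistently in this ring.

Put $A_i(x;a)=\prod_{j\ne i}(x_j-ax_i)/(x_j-x_i)$. By (2.1) and (5.1),
$$D^-=\sum_is_it^{i-n}\,T_i^{-1}\circ A_i(x;t).$$
Its transpose with respect to $\operatorname{CT}_\xi$ is $\sum_is_it^{i-n}A_i(\xi;t)\,T_{\xi_i}$. We must show that this transpose and $D^-_x$ act in the same way on the kernel.

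In both operators, the monomial prefactor replaces $s_i$ by $s_iq^{N_i}=\alpha/t$. So we may assume that $s_i=1$ and $N_i=0$ for all $i$.

### A.2. The kernel identity

By (2.3) and (5.1),
$$H^{-1}D^-H=\sum_kt^{n-k}A_k(x;t^{-1})\,T_k^{-1}.$$
Put $\eta_i=q\xi_i$. Using $\Gamma(qw)/\Gamma(w)=(1-w)/(1-tw)$, we find
$$\frac{T_{x_k}^{-1}\Pi}{\Pi}=t^{k-n}\prod_i\frac{\eta_i-tx_k}{\eta_i-x_k},\qquad 
\frac{T_{\xi_i}\Pi}{\Pi}=t^{1-i}\prod_k\frac{\eta_i-tx_k}{\eta_i-x_k}.$$
Thus the required identity is Macdonald's kernel identity
$$\sum_kA_k(x;t^{-1})\prod_i\frac{\eta_i-tx_k}{\eta_i-x_k}=t^{1-n}\sum_iA_i(\eta;t)\prod_k\frac{\eta_i-tx_k}{\eta_i-x_k}.$$

To verify it, apply Lemma 2.1 to
$$\Phi(z)=\prod_k\frac{x_k-z/t}{x_k-z}\prod_i\frac{\eta_i-tz}{\eta_i-z},\qquad \Phi(0)=\Phi(\infty)=1.$$
The weights at the points $x_k$ add up to $1-t^{-1}$ times the left-hand side. The weights at the points $\eta_i$ add up to $t^{-1}-1$ times the right-hand side. The total is zero. ∎

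## Appendix B. Proof of Proposition 5.1

Write $P=P_n$ and $W=W_n$, and put
$$\rho(w)=\frac{(w-p)(w-q/b)}{(w-q)(w-b)}.$$
For $\gamma(z)=(bz)_\infty/(qz/b)_\infty$, we have $\gamma^-(w)=\rho(w)$ and $\gamma^+(w)=\rho(qbw)=\rho(1/w)$. By (2.3), $D_k^\pm(PW)=W\sum_ix_i^kc_i^\pm$, where
$$c_i^-=T_i^{-1}P\cdot\prod_{j\ne i}\rho(x_i/x_j),\qquad c_i^+=T_iP\cdot\prod_{j\ne i}\rho(qbx_i/x_j).$$

Consider the rational function
$$\Phi(z)=\operatorname{Pf}(z/b,\,z/q,\,x_1,\dots,x_n)\prod_j\rho(z/x_j).$$

### B.1. Poles and weights

The Pfaffian has at most simple poles, at $z=x_i,\ px_i,\ qbx_i,\ qx_i/b$. The poles at $px_i$ and $qx_i/b$ are cancelled by the zeros of $\rho$.

The factor $\rho(z/x_i)$ has poles at $z=bx_i$ and $z=qx_i$. At these points two arguments of the Pfaffian coincide, so it vanishes. Hence $\Phi$ has poles only at $z=x_i$ and $z=qbx_i$.

Put
$$\kappa=\rho(1)=\rho(qb)=\frac{(1+b^{-1})(b-q)}{1-q}.$$

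∘ *The pole $z=x_i$.* The singular entry is $\omega(bx_i/z)$, with polar part $-1/(1-z/x_i)$. Its coefficient in the Pfaffian is $-P|_{x_i\mapsto z/q}$. So the weight is $\kappa c_i^-$.

∘ *The pole $z=qbx_i$.* The singular entry is $\omega(qx_i/z)$, with polar part $-1/(1-z/(qbx_i))$. Its coefficient in the Pfaffian is $P|_{x_i\mapsto z/b}$. So the weight is $-\kappa c_i^+$.

### B.2. Expansions at zero and infinity

We have $\rho(0)=\rho(\infty)=1$ and $\langle\mathbf 1,\mathbf 1\rangle=0$. Therefore $\Phi(0)=\Phi(\infty)=\omega(b/q)P$. By Lemma 2.1, $\sum_ic_i^-=\sum_ic_i^+$. This proves $K(PW)=0$.

As $z\to\infty$,
$$\operatorname{Pf}(z/b,z/q,x_1,\dots,x_n)=\omega(b/q)P+\frac{\beta(q-b)Z}{z}+O(z^{-2}),$$
$$\prod_j\rho(z/x_j)=1+\frac{(1-b)(p-q)}{b}\,\frac{\mathsf m}{z}+O(z^{-2}).$$
Moreover, $(p-q)\,\omega(b/q)=(q^2-b^2)/(1-q)$. The second assertion of Lemma 2.1 now reads
$$-\kappa\sum_ix_i\,(c_i^--qb\,c_i^+)=\beta(q-b)Z+\frac{(1-b)(q^2-b^2)}{b(1-q)}\,\mathsf mP.$$
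Multiplying by $(1-q)W/(q-b)$ gives the second identity of Proposition 5.1. ∎
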